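# Matching cuts without long induced paths: a 4-cycle per variable and a path per clause

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feghali proved that Matching Cut is NP-complete on $P_t$-free graphs for some $t$, and polynomial-time solvable on $P_5$-free graphs. We give short, self-contained proofs of both statements. The hardness proof is a reduction from 3-SAT whose clause gadget is a seven-vertex path. It gives NP-completeness on $3P_4$-free graphs, which is new and implies the best previously known value, $t=14$. A variant gives $t=13$.

## 1. Introduction

A *matching cut* of a connected graph is a partition of its vertices into two nonempty sides such that the edges between the sides form a matching. Matching Cut is the problem of deciding whether one exists. It is NP-complete in general [2].

We write $P_t$ for the path on $t$ vertices and $sP_t$ for the disjoint union of $s$ such paths. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$.

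### Previous results

Feghali [3] proved that Matching Cut is NP-complete on $P_t$-free graphs for some $t$. Lucke, Paulusma and Ries [8] showed that his construction gives $t=27$, and proved hardness on $(3P_5,P_{15})$-free graphs. Le and Le [5] proved hardness on $(3P_6,2P_7,P_{14})$-free graphs. To our knowledge, these are the best known hardness results for forbidden unions of paths; see [6, Table 1].

Feghali also gave a polynomial-time algorithm for $P_5$-free graphs, based on the domination theorem of Bacsó and Tuza [1]. His result was extended to $P_6$-free graphs by Lucke, Paulusma and Ries [7], and to $P_8$-free graphs by Lucke, Marchand and Olbrich [6].

### What is new

Our main contribution is a short proof of Feghali's hardness theorem, in the following stronger form.

**Theorem 1.** *Matching Cut is NP-complete on $3P_4$-free graphs, and hence on $P_{14}$-free graphs.*

The proof uses only the NP-completeness of 3-SAT [4]. The simplification lies in the clause gadget. The table counts its vertices, and its edges outside the cliques of the construction.

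| Proof | Source problem | Gadget vertices | Gadget edges | $t$ |
|---|---|---|---|---|
| Feghali [3] | restricted positive 1-in-3-SAT | 15 | 15 | 27 |
| Preliminary version of [8] | restricted positive 1-in-3-SAT | 15 | 15 | 19 |
| Le and Le [5] | positive 1-in-3-SAT | 14 | 18 | 14 |
| Theorem 1 | 3-SAT | 7 | 6 | 14 |

Since our gadget is a path, verifying it amounts to looking for $010$ and $101$ in a binary word of length seven. The bound on induced paths needs no case analysis.

Several ingredients are borrowed. The 4-cycle that forces opposite values, the use of auxiliary vertices of degree two, and the use of cliques to block induced paths all appear in [3]. The argument with just two blocking cliques appears in [5].

We also reprove Feghali's algorithmic result, without any domination theorem.

**Theorem 2.** *Matching Cut can be solved in time $O(m^2)$ on connected $P_5$-free graphs with $m$ edges.*

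Finally, a slightly larger gadget improves the best known value of $t$. This is not needed for Theorems 1 and 2.

**Theorem 3.** *Matching Cut is NP-complete on $P_{13}$-free graphs.*

### Colourings

Call a colouring of the vertices with $0$ and $1$ *good* if every vertex has at most one neighbour of the other colour. A graph has a matching cut exactly when it has a good colouring that uses both colours. In particular, the problem is in NP. In a good colouring every triangle is monochromatic, and hence so is every clique with at least three vertices.

## 2. Proof of Theorem 1

Take a nonempty 3-SAT formula, with repeated literals allowed. We may assume that *no literal is the middle literal of two clauses*. To arrange this, replace each clause $a\lor b\lor c$ by $(a\lor y\lor b)\land(c\lor\bar y\lor c)$, where $y$ is a new variable. This does not change satisfiability.

**Construction.** We label vertices with literals and with the symbols $T$ and $F$. Take the following vertex-disjoint *gadgets*:

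- for each variable $x$, a 4-cycle labelled $\;x,\ T,\ \bar x,\ F$;
- for each clause $a\lor b\lor c$, a seven-vertex path labelled $\;a,\ T,\ *,\ b,\ *,\ T,\ c$, where $*$ marks an unlabelled vertex.

Add two more vertices of each label, and join every two vertices that have the same label. This gives, in polynomial time, a connected graph $G$ in which the vertices with any label $\ell$ form a clique $K_\ell$ of size at least three.

Every vertex lies in at most one gadget. So a colouring of $G$ is good if and only if each $K_\ell$ is monochromatic and no three consecutive vertices of a gadget read $010$ or $101$.

**A satisfying assignment gives a matching cut.** Colour each labelled vertex with the truth value of its label, where $T=1$ and $F=0$. Each 4-cycle then reads $1100$ or $0110$. Colour the two unlabelled vertices of each clause path so that the path reads

$$
\begin{array}{ll}
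a\;1\;1\;1\;1\;1\;c & \text{if } b=1,\\
1\;1\;0\;0\;1\;1\;c & \text{if } b=0 \text{ and } a=1,\\
0\;1\;1\;0\;0\;1\;1 & \text{if } a=b=0, \text{ so that } c=1.
\end{array}
\tag{1}
$$

This colouring is good and uses both colours.

**A matching cut gives a satisfying assignment.** Take a good colouring that uses both colours. If $K_T$ and $K_F$ had the same colour, the 4-cycles would force that colour on every $K_\ell$. The unlabelled vertices, each having two labelled neighbours, would get it too, a contradiction.

So we may assume that $K_T$ has colour $1$ and $K_F$ has colour $0$. The 4-cycles now force $K_x$ and $K_{\bar x}$ to have different colours, so the colours define a truth assignment. The path of a false clause would read

$$0\;1\;{*}\;0\;{*}\;1\;0.$$

To avoid $010$, both stars must be $1$. But then the middle reads $101$. Hence every clause is true.

**$G$ is $3P_4$-free.** Each component of $G-(K_T\cup K_F)$ is a clique $K_\ell$, possibly with two pendant vertices attached to one and the same vertex. (Here we use the assumption on middle literals.) Such a graph is $P_4$-free, so every induced $P_4$ of $G$ meets $K_T$ or $K_F$. Among any three disjoint induced copies of $P_4$, two therefore meet the same clique and are joined by an edge. Thus $G$ is $3P_4$-free.

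Deleting the fifth and tenth vertices of $P_{14}$ leaves $3P_4$, so $G$ is also $P_{14}$-free. ∎

**Remarks.**

1. For Feghali's original statement, even the initial rewriting of the formula can be omitted. The components of $G-(K_T\cup K_F)$ are then cliques with pendant vertices, which are $P_5$-free. So $G$ is $3P_5$-free and hence $P_{17}$-free.
2. Matching Cut is polynomial-time solvable on $sP_3$-free graphs for every fixed $s$ [7]. Theorem 1 therefore settles $sP_t$-free graphs for every $s\ge3$: the problem is polynomial-time solvable for $t\le3$ and NP-complete for $t\ge4$.

## 3. Proof of Theorem 2

Write $N[u]$ for the set consisting of $u$ and its neighbours.

**Lemma.** *If a connected $P_5$-free graph $G$ with more than $22$ vertices has a matching cut, then it has one in which a side is $N[u]\setminus\{v\}$ for some adjacent vertices $u,v$.*

*Proof.* Suppose not, and fix a good colouring that uses both colours. Call an edge *crossing* if its ends have different colours. The crossing edges form a nonempty matching.

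Let $v$ be either end of any crossing edge, and let $u$ be the other end. All of $S=N[u]\setminus\{v\}$ has the colour of $u$. Since $S$ is not a side of a matching cut, some edge $rw$ with $r\in S$ and $w\notin S$ is not crossing. Then $w\,r\,u$ is a monochromatic induced path.

Let $s\ne u$ be a neighbour of $v$. It has the colour of $v$, and the five-vertex path $w\,r\,u\,v\,s$ must have a chord. Since $uv$ is the only crossing edge at $u$ or $v$, this chord is $sr$ or $sw$, and it is crossing. Each of $r,w$ lies on at most one crossing edge, so there are at most two choices for $s$.

Thus every end of a crossing edge has degree at most $3$, and all its neighbours are ends of crossing edges. By connectivity, $G$ has maximum degree at most $3$. It also has diameter at most $3$, since shortest paths are induced. So $G$ has at most $1+3+6+12=22$ vertices, a contradiction. ∎

The algorithm uses brute force on graphs with at most $22$ vertices. On larger graphs it tests each of the at most $2m$ sets $N[u]\setminus\{v\}$, in time $O(m)$ per set. This proves Theorem 2. ∎

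## 4. Proof of Theorem 3

Build $G$ as in Section 2, but use the following gadget for the clause $a\lor b\lor c$.

```
a --- T --- u --- p --- v --- T --- c
                 / \
          T --- w   F --- (not b)
                 \ /
                  z
```

The vertices $u,p,v,w,z$ are unlabelled, and the others are shown by their labels. Let $f$ be the vertex labelled $F$ in this gadget.

**A satisfying assignment gives a matching cut.** Colour the labelled vertices as before, and colour the top row as in (1), so that $p$ gets the value of $b$. Give $w$ the value of $b$, and give $z$ colour $0$.

If $b=1$, the crossing edges of the gadget outside the top row are $pf$ and $wz$, and $p$ lies on no crossing edge of the top row. If $b=0$, they are the two pendant edges at $w$ and $f$. In both cases the colouring is good.

**A matching cut gives a satisfying assignment.** Take a good colouring that uses both colours. Suppose that $K_T$ and $K_F$ have the same colour, say $0$. As before, all labelled vertices then have colour $0$.

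If $p$ had colour $1$ in some gadget, this would force colour $1$ on $w$ and then on $z$, giving $f$ two neighbours of colour $1$. So $p$ has colour $0$. This forces colour $0$ on $u,v,w$ and then on $z$. Only one colour is used, a contradiction.

So we may assume that $K_T$ has colour $1$ and $K_F$ has colour $0$, and the colours again define a truth assignment. In the gadget of a false clause, the neighbour of $f$ labelled $\bar b$ has colour $1$, so $p$ has colour $0$. The top row then reads $0\;1\;{*}\;0\;{*}\;1\;0$, which we have seen is impossible.

**$G$ is $P_{13}$-free.** The components of $G-(K_T\cup K_F)$ are the literal cliques and the trees on $\{u,p,v,w,z\}$. An induced path in any of them has at most four vertices.

Let $P$ be an induced path of $G$. It meets each of $K_T$ and $K_F$ in at most two vertices, and two vertices of the same clique are consecutive on $P$. Deleting these at most four vertices leaves at most three subpaths. If it leaves at most two, then $P$ has at most $4+4+4=12$ vertices.

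If it leaves three, then two of them start next to a vertex of $K_F$ on $P$. Each of these two has at most two vertices. This is clear if the subpath lies in a clique. If it lies in a tree, it starts at $p$ or $z$, next to $f$. Its first three vertices would have to be $p\,w\,z$ or $z\,w\,p$, and either would give a chord to $f$. Hence $P$ has at most $4+(2+2+4)=12$ vertices. ∎

Together with [6], this leaves the complexity of Matching Cut on $P_t$-free graphs open only for $9\le t\le12$.

## References

1. G. Bacsó and Zs. Tuza. Dominating cliques in $P_5$-free graphs. *Periodica Mathematica Hungarica* 21 (1990), 303–308.
2. V. Chvátal. Recognizing decomposable graphs. *Journal of Graph Theory* 8 (1984), 51–53.
3. C. Feghali. A note on Matching-Cut in $P_t$-free graphs. arXiv:2111.12011.
4. R. M. Karp. Reducibility among combinatorial problems. In *Complexity of Computer Computations* (1972), 85–103.
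5. H.-O. Le and V. B. Le. Complexity and algorithms for matching cut problems in graphs without long induced paths and cycles. arXiv:2307.05402. Preliminary version in WG 2023.
6. F. Lucke, J. Marchand and J. Olbrich. Finding minimum matching cuts in $H$-free graphs. arXiv:2502.18942.
7. F. Lucke, D. Paulusma and B. Ries. On the complexity of matching cut for graphs of bounded radius and $H$-free graphs. *Theoretical Computer Science* 936 (2022), 33–42.
8. F. Lucke, D. Paulusma and B. Ries. Finding matching cuts in $H$-free graphs. *Algorithmica* 85 (2023), 3290–3322. Preliminary version: arXiv:2207.07095.
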